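\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\tO}{\tilde{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\Test}{\textsc{Test}}

\title{A Simple Deterministic 3-Approximation for Min-Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The min-diameter of a directed graph is the least $D$ such that, of any two vertices, one can reach the other by a path of length at most $D$. Dalirrooyfard, Vassilevska Williams, Vyas, Wein, Xu and Yu [ICALP 2019] showed that it can be $(4\ell-1)$-approximated in $\tO(mn^{1/(\ell+1)})$ time. Kirkpatrick [2026] recently subsumed this trade-off by a randomized $3$-approximation in $\tO(m)$ time.

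We give a short proof of both results, with an algorithm that is deterministic and runs in $O(m\log^3 n)$ time. It handles each strongly connected component by binary search along at most four shortest paths, and its analysis needs little beyond the triangle inequality.
\end{abstract}

\section{Introduction}

The min-distance between two vertices $u$ and $v$ of a directed graph is the smaller of $d(u,v)$ and $d(v,u)$, and the Min-Diameter problem asks for the largest min-distance in the graph. Min-distance is not a metric, so the usual estimate of the diameter by the eccentricity of one vertex gives no guarantee.

Abboud, Vassilevska Williams and Wang~\cite{AVW} introduced the problem and gave a near-linear time $2$-approximation for directed acyclic graphs (DAGs). In general graphs, a ratio below $2$ requires essentially quadratic time under the Strong Exponential Time Hypothesis~\cite{AVW,BKV}. Dalirrooyfard et al.~\cite{DVVWXY} were the first to reach a constant ratio in truly subquadratic time, namely $4\ell-1$ in $\tO(mn^{1/(\ell+1)})$ time. Their proof partitions the vertices using random pivots, which a counting lemma shows to be balanced. It then builds auxiliary weighted graphs on the parts and tracks the distortion of distances through an induction on $\ell$.

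Two later papers improve this trade-off. Chechik and Zhang~\cite{CZ} obtained ratio $4$ in near-linear time, which covers $\ell\ge2$ but not $\ell=1$. Kirkpatrick~\cite{Kir} obtained ratio $3$ in near-linear time, which covers every $\ell$. Her algorithm also uses balanced random pivots. It surrounds each subproblem by up to logarithmically many layers of padding, and when the paddings overlap too much it calls a second randomized procedure, based on a sampling lemma from the study of directed girth.

\subsection{Our Results}

We prove the following theorem. The only outside tools in its proof are Dijkstra's algorithm and the linear time computation of strongly connected components in topological order~\cite{Tar}.

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph with non-negative integer edge weights bounded by a polynomial in $n$, and let $D$ be its min-diameter. A value $\tilde D$ with $D/3\le\tilde D\le D$ can be computed deterministically in $O(m\log^3 n)$ time.
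\end{theorem}

Since $3\le 4\ell-1$ for all $\ell\ge1$, the whole trade-off follows from this one algorithm.

\begin{corollary}[{\cite[Theorem 1.1]{DVVWXY}}]
For every integer $\ell\ge1$, a value $\tilde D$ with $D/(4\ell-1)\le\tilde D\le D$ can be computed in $\tO(mn^{1/(\ell+1)})$ time.
\end{corollary}

Integrality is used only in a final binary search. The appendix shows that ratio $3$ and time $\tO(m)$ also hold for arbitrary non-negative real weights. We do not treat the separate Min-Radius and Min-Eccentricities theorems of~\cite{DVVWXY}.

\subsection{Our Techniques}

\subparagraph*{Pivots on one shortest path.}
The algorithms of~\cite{AVW,DVVWXY,Kir} split the vertices into those with a short path to a pivot and those with a short path from it, and then recurse. In a graph with cycles, a short path between two vertices on one side may visit the other side. Graph augmentation and padding are both designed to repair this. Our main idea is to take the pivots from a single shortest path. The distance from the start of that path then tells us in advance which vertices a recursive call can need, and each vertex is needed by at most five calls per level. The recursion halves the path, so the split of the vertices need not be balanced and no sampling is required.

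\subparagraph*{Ideas from earlier work.}
Our outer recursion is the DAG algorithm of~\cite{AVW}. Searching a larger graph than the one induced by the candidate endpoints is the padding idea of~\cite{CZ}, also used in~\cite{Kir}. Our factor $3$ comes from the observation behind Kirkpatrick's two vertex types: if $s$ and $t$ are far apart, there is no short path from a vertex shortly after $s$ to a vertex shortly before $t$. The Min-Radius algorithm of~\cite{DVVWXY} already deletes heavy edges, orders the strongly connected components of an auxiliary graph, considers consecutive path vertices on opposite sides of the center, and searches subgraphs of bounded overlap. Lemma~\ref{lem:kings} is a variant of Landau's theorem~\cite{Lan} that some vertex of a tournament reaches all others in two steps. Its proof searches from a vertex far from a given set, a standard step in diameter algorithms such as~\cite{RV}.

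\subsection{Notation}

The input $G=(V,E)$ has $n$ vertices and $m$ edges. We assume $m\ge n-1$, since otherwise $D=\infty$. We write $d(u,v)$ for the distance from $u$ to $v$, so that $D=\max_{u,v}\min\{d(u,v),d(v,u)\}$. For $X\subseteq V$, let $d(X,v)=\min_{x\in X}d(x,v)$ and $d(v,X)=\min_{x\in X}d(v,x)$. Let $\vol(X)=\sum_{x\in X}(1+\deg x)$, where the degree counts edges in both directions. Running Dijkstra's algorithm \emph{inside} $X$ means running it in the subgraph induced by $X$, from or to a vertex or a set of vertices. This takes $O(\vol(X)\log n)$ time. The notation $\tO$ suppresses powers of $\log n$.

\subsection{Organization}

Section~\ref{sec:overview} is an informal outline. Section~\ref{sec:prelim} sets up a decision problem and prepares the graph, and Section~\ref{sec:diam} completes the proof of Theorem~\ref{thm:main}.

\section{Overview of the Algorithm}\label{sec:overview}

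Given a threshold $r$, we want to conclude either that $D>r$ or that $D\le3r$. Call a path short if its length is at most $r$. Whenever a pivot and another vertex have no short path in either direction, we stop with $D>r$.

\subsubsection*{Algorithm for DAGs}
The pivot in~\cite{AVW} is the median of a topological order. If we do not stop, it joins the first half of the order to the second by paths of length at most $2r$. No path leaves a half and returns to it, so each half can be treated by itself.

\subsubsection*{Algorithm for general graphs}
We delete the edges heavier than $r$ and apply the same recursion to the strongly connected components. Suppose that $s$ and $t$ have min-distance above $3r$. In the appropriate component, we find vertices $p$ and $z$ such that $s$ and $t$ both have short paths \emph{to} $p$ and both have short paths \emph{from} $z$. Now follow a shortest path from $p$ to $z$. The direction cannot switch from ``to'' to ``from'' across one edge, as that would give $d(s,t)\le3r$. So some vertex of the path has no short connection with one of $s,t$, and binary search finds such a vertex. Since we do not know $s$ and $t$, we run this binary search for all vertices together.

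\section{Preliminary Graph Partitioning}\label{sec:prelim}

Fix $r\ge0$. We will design a test that accepts if $D\le r$ and rejects if $D>3r$. First delete all edges of weight greater than $r$. This preserves every path of length at most $r$ and decreases no distance, so each of the two cases is preserved. Throughout the test, $d$ refers to the remaining graph.

\begin{definition}
Write $u\to v$ if $d(u,v)\le r$. A pair $s,t$ is \emph{far} if $d(s,t)>3r$ and $d(t,s)>3r$. To \emph{probe} a vertex $y$ against a set $A$ is to determine, for every $v\in A$, whether $y\to v$ and whether $v\to y$. If neither holds for some $v\in A$, the whole test stops and \emph{rejects}.
\end{definition}

The test will reject only through probes, so it accepts whenever $D\le r$. Our task is to choose cheap probes, one of which must reject if there is a far pair.

Let $C_1,\dots,C_q$ be the strongly connected components, ordered so that every edge between two components goes to the one of larger index. A path with both ends in $C_a\cup\dots\cup C_b$ stays in this set. Hence Dijkstra's algorithm inside a union of consecutive components computes true distances.

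The following lemma supplies the ends of the paths that we will search.

\begin{lemma}\label{lem:kings}
Given a component $C$, in $O(\vol(C)\log^2n)$ time we can either reject or find sets $Z,P\subseteq C$, each of one or two vertices, such that $d(Z,v)\le2r$ and $d(v,P)\le2r$ for all $v\in C$.
\end{lemma}

\begin{proof}
List $C$ as $v_1,\dots,v_{|C|}$. Say that an index $i$ \emph{covers} $v$ if $v_h\to v$ for some $h\le i$. One run of Dijkstra's algorithm inside $C$, from $\{v_1,\dots,v_i\}$, finds the vertices of $C$ covered by $i$. The index $|C|$ covers all of $C$ and the index $0$ covers nothing. By binary search, find the least $i$ that covers all of $C$, and a vertex $u\in C$ not covered by $i-1$.

Probe $u$ against $C$. Unless this rejects, $u\to v_h$ for all $h<i$. Every $v\in C$ then satisfies either $v_i\to v$, or $u\to v_h\to v$ for some $h<i$. So we can take $Z=\{u,v_i\}$. To obtain $P$, do the same with all edges reversed.
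\end{proof}

\section{Min-Diameter Algorithm}\label{sec:diam}

We first handle the far pairs that lie between two given vertices, and then show that this suffices.

\subsection{Binary search along a shortest path}

\begin{lemma}\label{lem:path}
Let $p$ and $z$ be vertices of a component $C$, and let $A_0=\{v\in V: z\to v\to p\}$. In $O(\vol(C)\log^2n)$ time we can carry out a sequence of probes that rejects if $A_0$ contains a far pair.
\end{lemma}

\subsubsection{Algorithm Description}

Since $p$ reaches $z$, we have $A_0\subseteq C$. Using Dijkstra's algorithm inside $C$, compute $A_0$, the values $\phi(x)=d(p,x)$ for $x\in C$, and a simple shortest path $p=y_0,y_1,\dots,y_k=z$. For $i\le j$ we have $d(y_i,y_j)=\phi(y_j)-\phi(y_i)$. Call $\Search(A_0,0,k)$, where $\Search(A,i,j)$ is the following procedure.
\begin{enumerate}
\item If $\phi(y_j)-\phi(y_i)\le r$, return.
\item Let $h=\lfloor(i+j)/2\rfloor$, and probe $y_h$ against $A$.
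\item Let $A'=\{v\in A: y_h\to v\}$. Call $\Search(A',i,h)$ and $\Search(A\setminus A',h,j)$.
\end{enumerate}
For the probe in step 2, run Dijkstra's algorithm from and to $y_h$ inside the \emph{window}
\[
W_{ij}=\{x\in C:\ \phi(y_i)-2r\le\phi(x)\le\phi(y_j)+2r\}.
\]
We sort $C$ by $\phi$ once, so that every window is a contiguous range.

\subsubsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Every edge has weight at most $r$, so a call with $j-i\le1$ returns at step 1. The recursion therefore has depth $O(\log n)$. We show by induction that every call satisfies
\begin{equation}\label{eq:inv}
y_j\to v\to y_i\qquad\text{for all }v\in A,
\end{equation}
and that its probe is computed correctly. The first call satisfies \eqref{eq:inv} by the definition of $A_0$.

Consider a call that satisfies \eqref{eq:inv} and passes step 1. By the triangle inequality, if $u,u'\in C$ and $u\to u'$, then $\phi(u')\le\phi(u)+r$. So by \eqref{eq:inv}, every vertex of $A$ has its $\phi$-value in $[\phi(y_i)-r,\phi(y_j)+r]$. The value $\phi(y_h)$ is in this interval too. Now let $x$ lie on a path of length at most $r$ from $u$ to $u'$, where $u,u'\in A\cup\{y_h\}$. Then $x\in C$ and $u\to x\to u'$, so
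\[
\phi(y_i)-2r\le\phi(u')-r\le\phi(x)\le\phi(u)+r\le\phi(y_j)+2r.
\]
Thus the window contains $A$ and all such paths, and the probe is computed correctly. If it does not reject, then $v\to y_h$ for all $v\in A\setminus A'$, so both recursive calls satisfy \eqref{eq:inv}.

Suppose that $A_0$ contains a far pair $s,t$ and that no probe rejects. Step 3 never separates the pair, because $u\to y_h\to v$ for all $u\in A\setminus A'$ and $v\in A'$. So $s$ and $t$ arrive together in a call that returns at step 1. There we have $s\to y_i\to y_j\to t$, so $d(s,t)\le3r$, a contradiction.

\medskip\noindent\textbf{Runtime analysis.}
Consider the calls at one depth of the recursion that pass step 1. Their intervals $[\phi(y_i),\phi(y_j)]$ have disjoint interiors, and each is longer than $r$. A vertex $x\in C$ lies in $W_{ij}$ exactly when this interval meets $[\phi(x)-2r,\phi(x)+2r]$. If six of the intervals did so, the middle four would fit within a length of $4r$, which is impossible. So each vertex lies in at most five windows at this depth, and these calls take $O(\vol(C)\log n)$ time together. Summing over the depths gives the bound.
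\end{proof}

\subsection{An $\tO(m)$ time 3-approximation}

\begin{lemma}\label{lem:test}
For any $r\ge0$, there is a deterministic $O(m\log^2n)$ time test that accepts if $D\le r$ and rejects if $D>3r$.
\end{lemma}

\subsubsection{Algorithm Description}

Prepare the graph as in Section~\ref{sec:prelim}, call $\Test(1,q)$, and accept if no probe rejects. The procedure $\Test(a,b)$ does nothing if $a>b$. Otherwise it sets $c=\lfloor(a+b)/2\rfloor$ and proceeds as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:kings} to $C_c$ to obtain $Z$ and $P$.
\item Probe each vertex of $Z\cup P$ against $C_a\cup\dots\cup C_b$, using Dijkstra's algorithm inside this set.
\item Apply Lemma~\ref{lem:path} to each of the at most four pairs $(p,z)\in P\times Z$.
\item Call $\Test(a,c-1)$ and $\Test(c+1,b)$.
\end{enumerate}

\subsubsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
If $D\le r$, no probe can reject. Suppose that $D>3r$ and that no probe rejects. Take a far pair $s\in C_\sigma$, $t\in C_\tau$ with $\sigma\le\tau$. Following the recursion for as long as $\sigma$ and $\tau$ are strictly on the same side of $c$, we reach a call with $a\le\sigma\le c\le\tau\le b$.

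In this call, some $z\in Z$ has $d(z,t)\le2r$. If $\tau=c$, this is Lemma~\ref{lem:kings}. If $\tau>c$, then $t$ cannot reach $Z$, so step 2 gives $z\to t$ for every $z\in Z$. Symmetrically, some $p\in P$ has $d(s,p)\le2r$.

Step 2 probes $z$ against both $s$ and $t$. The relation $s\to z$ would give $d(s,t)\le3r$, so $z\to s$. The relation $t\to z$ would now give $d(t,s)\le2r$, so $z\to t$. In the same way $p\to t$ is impossible, so $t\to p$, and then $p\to s$ is impossible, so $s\to p$. Hence $z\to s\to p$ and $z\to t\to p$. By Lemma~\ref{lem:path}, step 3 rejects, a contradiction.

\medskip\noindent\textbf{Runtime analysis.}
Each component serves as $C_c$ at most once, so steps 1 and 3 take $O(m\log^2n)$ time in total. Calls at the same depth involve disjoint sets of components, so step 2 takes $O(m\log n)$ time at each of the $O(\log n)$ depths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
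By Lemma~\ref{lem:test}, rejection of $r$ implies $D>r$, and acceptance implies $D\le3r$. Let $M$ be the sum of all edge weights of $G$. If the test rejects $M$, then $D=\infty$ and we output $\infty$. Otherwise regard $-1$ as rejected, and bisect the integers from $-1$ to $M$, always keeping a rejected lower end and an accepted upper end. This does not require the test to be monotone in $r$. After $O(\log n)$ tests we have an integer $r$ such that $r-1$ is rejected and $r$ is accepted. Since $D$ is an integer, $r\le D\le3r$, and we output $\tilde D=r$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AVW}
A.~Abboud, V.~Vassilevska Williams, and J.~Wang.
Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs.
In \emph{SODA}, pages 377--391, 2016.

\bibitem{BKV}
A.~Berger, J.~Kaufmann, and V.~Vassilevska Williams.
Approximating min-diameter: standard and bichromatic.
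arXiv:2308.08674, 2023.

\bibitem{CZ}
S.~Chechik and T.~Zhang.
Constant approximation of min-distances in near-linear time.
In \emph{FOCS}, 2022.

\bibitem{DVVWXY}
M.~Dalirrooyfard, V.~Vassilevska Williams, N.~Vyas, N.~Wein, Y.~Xu, and Y.~Yu.
Approximation algorithms for min-distance problems.
In \emph{ICALP}, pages 46:1--46:14, 2019. Theorem numbers refer to arXiv:1904.11606.

\bibitem{Kir}
Y.~Kirkpatrick.
Improved approximation of min-distances in near-linear time.
arXiv:2607.09588, 2026.

\bibitem{Lan}
H.~G. Landau.
On dominance relations and the structure of animal societies: III. The condition for a score structure.
\emph{Bulletin of Mathematical Biophysics}, 15:143--148, 1953.

\bibitem{Meg}
N.~Megiddo.
Applying parallel computation algorithms in the design of serial algorithms.
\emph{Journal of the ACM}, 30(4):852--865, 1983.

\bibitem{RV}
L.~Roditty and V.~Vassilevska Williams.
Fast approximation algorithms for the diameter and radius of sparse graphs.
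In \emph{STOC}, 2013.

\bibitem{Tar}
R.~E. Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM Journal on Computing}, 1(2):146--160, 1972.

\end{thebibliography}

\appendix
\section{Appendix}

For weights that are not integers, we keep the same test and replace the final bisection by Megiddo's parametric search~\cite{Meg}. We include the details.

\begin{lemma}
For arbitrary non-negative real weights, with unit-cost arithmetic and comparisons, a value $\tilde D$ with $D/3\le\tilde D\le D$ can be computed deterministically in $\tO(m)$ time.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:test} does not use integrality or the bound on the weights. Resolve all free choices in the test by a fixed order of the vertices. The test then depends on $r$ only through questions ``is $x\le r$?'', where $x$ is an edge weight, a computed distance, a difference of two $\phi$-values, or half of such a difference. In both recursions, run the calls of equal depth side by side, which does not affect the verdict. The $\tO(m)$ questions then come in $O(\log^2n)$ batches, and the numbers $x$ in each batch are determined by $G$ and the answers to earlier batches.

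Let $M$ again be the total edge weight. If the test accepts $0$, output $0$, and if it rejects $M$, output $\infty$. Otherwise maintain a rejected value $\alpha$ and an accepted value $\beta>\alpha$, initially $0$ and $M$, and simulate the test for all $r\in[\alpha,\beta)$ at once. At each batch, sort $\alpha$, $\beta$ and the distinct numbers of the batch that lie between them. Bisect this list, using $O(\log n)$ ordinary runs of the test, to find a rejected entry followed immediately by an accepted one. These become the new $\alpha$ and $\beta$. Every $x$ in the batch is now at most $\alpha$ or at least $\beta$. So each question has the same answer for all $r\in[\alpha,\beta)$, and the simulation can continue.

When the simulation ends, every $r\in[\alpha,\beta)$ has the same verdict as $\alpha$ and is therefore rejected. Hence $D\ge\beta$. Since $\beta$ is accepted, $D\le3\beta$, and we output $\tilde D=\beta$. We have used $O(\log^3n)$ runs of the test.
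\end{proof}

\end{document}
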